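\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem*{rmk*}{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Seg}{\mathsf{Seg}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
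\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\globe}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The Gray tensor product and the symmetries of theories of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which localizations of the $\infty$-category of $(\infty,\infty)$-categories inherit the Gray tensor product, and we compute the symmetries of a basic family which in general does not. A localization which inherits the Gray tensor product either contains the walking arrow or imposes adjoints, up to retracts, on all cells. Among finite-dimensional localizations closed under colimits, only the theories of $(\infty,m)$-categories inherit it. We then show that the theory of higher categories whose non-invertible cells have dimensions in $\{n_1<n_2<\cdots\}$ has automorphism group $\prod_i\Aut(E_{n_i-n_{i-1}})$, where $E_p$ is the little $p$-cubes operad. The group $(\mathbb Z/2)^n$ of To\"en and Barwick--Schommer-Pries is the case in which every factor is $\Aut(E_1)$.
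\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we compare the theory of $(\infty,n)$-categories with the other theories that can be cut out of the $\infty$-category $\Cat_\omega$ of $(\infty,\infty)$-categories by localization. We ask whether such a theory has a Gray tensor product, and what its symmetries are. Adjunctions answer the first question and the little cubes operads answer the second, although neither is mentioned in the question.

\subsection*{Context}
Model-independent higher category theory rests on a rigidity theorem. The automorphism group of $\Cat_n$ is the discrete group $(\mathbb Z/2)^n$, which acts by reversing cells. This is due to To\"en \cite{toen} for $n=1$ and to Barwick and Schommer-Pries \cite{bsp} in general; see also \cite{agg}. Campion \cite{campion} constructed the Gray tensor product on $\Cat_\omega$ and characterized it by its restriction to the Gray cubes. Another construction is given in \cite{kn}. Campion also showed that the product descends to a large family of localizations, including each $\Cat_n$, and that it can descend only if the acyclic maps are stable under suspension. Its compatibility with adjoints is studied by Masuda \cite{masuda}.

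\subsection*{Outlook}
These results give examples and one necessary condition, but no classification. They also say nothing about the theories in which invertibility is imposed on an arbitrary set of dimensions, whose possible interest is raised at the end of \cite[\S2.2]{campion}. One expects new symmetries to appear once cells can be turned around. For instance, it is conjectured that $(\infty,n)$-categories with adjoints have automorphism group $\mathrm{PL}(n)$ \cite[\S5]{dagger}. The computations in \cite{bsp,agg} proceed by reduction to a $1$-category of strict objects, a method which can only produce discrete groups.

\subsection*{Present work}
The Gray tensor product descends to a localization $\cB\subseteq\Cat_\omega$ when $\cB$ is an \emph{exponential ideal}, that is, when it is closed under both Gray internal homs. We say that a cell has an adjoint \emph{up to retract} if it has one once a specified idempotent is split (Definition~\ref{def:adj}).

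\begin{thma}[see Theorems \ref{thm:dichotomy} and \ref{thm:classify}]
Let $\cB\subseteq\Cat_\omega$ be an exponential ideal.
\begin{enumerate}
\item Either $\cB$ contains the arrow $[1]$, or every cell of positive dimension in every object of $\cB$ has left and right adjoints up to retracts.
\item If $\cB\ne\Cat_\omega$ is closed under colimits, then there is a unique $m$ such that $\Cat_m\subseteq\cB$ and every cell of dimension $>m$ in every object of $\cB$ has left and right adjoints up to retracts.
\item For finite $n$, the exponential ideals contained in $\Cat_n$ and closed under colimits are exactly the $\Cat_m$ with $m\le n$.
\end{enumerate}
\end{thma}

Now let $D=\{n_1<n_2<\cdots\}$ be a finite or infinite set of positive integers, and put $n_0=0$. Let $\Cat_D\subseteq\Cat_\omega$ consist of the objects whose $k$-cells are invertible for every $k\notin D$. For example, $\Cat_{\{2\}}$ consists of the $(\infty,2)$-categories in which all $1$-cells are invertible. Our main theorem computes the symmetries of all these theories.

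\begin{thmb}[see Theorem \ref{thm:aut}]
For every $D$ there is an equivalence of $\infty$-groups
\[
\Aut(\Cat_D)\simeq\prod_{i\ge1}\Aut(E_{n_i-n_{i-1}}),
\]
where $\Aut(E_p)$ is the automorphism group of the little $p$-cubes $\infty$-operad.
\end{thmb}

\begin{rmk*}
Since $\Aut(E_1)=\mathbb Z/2$, the case $D=\{1,\dots,n\}$ recovers the computation of \cite{toen,bsp}, by a different argument. In every case where $D$ is not an initial segment, the group is not discrete. Thus $\Cat_D$ has a discrete automorphism group if and only if it inherits the Gray tensor product (Corollary~\ref{cor:iff}).
\end{rmk*}

\begin{rmk*}
By Horel's theorem \cite{horel}, we get $\Aut(\Cat_{\{2\}})\simeq O(2)$. In general the homeomorphism group $\mathrm{Top}(p)$ of $\mathbb R^p$ acts on $E_p$, and hence on $\Cat_{\{p\}}$. Krannich and Kupers \cite{kk} show that $\mathrm{Top}(p)\to\Aut(E_p)$ is an equivalence only for $p\le2$. So for $p\geq3$ the symmetry group of $\Cat_{\{p\}}$ is not $\mathrm{Top}(p)$. No form of the cobordism hypothesis is used.
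\end{rmk*}

The same method classifies all the ways of composing cells.

\begin{thmc}[see Theorem \ref{thm:laws}]
Let $p\ge1$ and $q\ge3$. Consider functors $\Lambda:\Cat_{\{q\}}\to\Cat_{\{p\}}$, equipped with a natural equivalence between the space of $p$-cells of $\Lambda C$ and the space of $q$-cells of $C$ under which invertible cells correspond. The space of such functors is $\Map(E_p,E_q)$.
\end{thmc}

For $q-p\ge3$, the $(p+1)$-fold loop space of this space is therefore the space of long knots $\mathbb R^p\hookrightarrow\mathbb R^q$ modulo immersions \cite{dh,bw}.

\subsection*{Method}
If an exponential ideal does not contain $[1]$, then every arrow acquires a backward arrow which is functorial in lax squares. Applying this functor to the two connection squares produces a unit and a counit. This proves Theorem A(1), and the rest of Theorem A follows by induction.

For Theorem B, let $p=n_1$. We follow three steps.
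\begin{enumerate}
\item We identify the objects of $\Cat_D$ with certain $E_p$-algebras in spans, and show that $\Aut(E_p)$ preserves this class of algebras.
\item We compute the free objects, and deduce that every autoequivalence preserves the cells.
\item We recover $E_p$ from $\Cat_D$, as an invariant suboperad of the endomorphisms of the functor of $p$-cells in an $\infty$-category of spans.
\end{enumerate}

\begin{rmk*}
Step (1) rests on the theorem of Stern and G\"odicke \cite{stern,goedicke} and on Dunn additivity. The algebra structure on $S^{p-1}$ which appears there is a form of To\"en's brane action \cite{branes}. The algebras of Proposition~\ref{prop:conv} are the analogue of algebras over the little bundles operad of M\"uller and Woike \cite{mw}; compare \cite{jpr} in low dimensions. Recognizing the cells as retracts of a generator is an idea from \cite{bsp}.
\end{rmk*}

\subsection*{Future work}
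Theorem A does not determine the ideals lying between $\Cat_m$ and the categories with adjoints above dimension $m$. We also do not know whether ``up to retracts'' can be removed from part (2). Theorem B concerns inverses rather than adjoints, and does not settle the conjecture of \cite{dagger}.

\subsection*{Outline}
Section~\ref{sec:gray} proves Theorem A and is independent of what follows. Sections \ref{sec:spans}, \ref{sec:free} and \ref{sec:aut} carry out the three steps above.

\subsection{Notation}
As in \cite{campion}, $\Cat_\omega$ has inductive equivalences, $\Sigma$ is the suspension, and $\globe_k=\Sigma^k[0]$. We write $\Spc$ for spaces and $\iota_0C$ for the core of $C$. Localizations are accessible and are identified with their subcategories of local objects. A functor is a \emph{monomorphism} if it induces inclusions of path components on the spaces of objects and of morphisms. The spaces $E_p(0)$ and $E_p(1)$ are contractible. We pass to a larger universe when forming functor categories.

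\section{The Gray tensor product and adjoints}\label{sec:gray}

In this section we prove Theorem A. Define the two internal homs by
\[
\Map(Y,[X,C])=\Map(X\otimes Y,C),\qquad \Map(Y,[X,C]')=\Map(Y\otimes X,C).
\]
We use two facts about $\otimes$. First, there is a natural pushout $\Sigma Y=([1]\otimes Y)\cup_{\partial[1]\otimes Y}\partial[1]$ \cite[\S4.2]{campion}. Second, the dualities $\op$ and $\co$, which reverse the odd and the even cells respectively, reverse the order of $\otimes$ \cite{am,gh}. By the first fact, $\Hom_C(x,y)$ is a fiber of $[[1],C]\to C\times C$. So an exponential ideal is closed under taking hom-categories. The same fact gives, for the constant functors at $x$ and $y$,
\begin{equation}\label{eq:homlax}
\Hom_{[X,C]'}(x,y)\simeq[X,\Hom_C(x,y)]'.
\end{equation}

\subsection{The dichotomy}

\begin{Def}\label{def:adj}
A $1$-cell $f:x\to y$ has a \emph{left adjoint up to retract} if there are $g:y\to x$, $\eta:\id_y\Rightarrow fg$ and $\varepsilon:gf\Rightarrow\id_x$ such that $f\varepsilon\circ\eta f$ is invertible. Right adjoints up to retract are defined by reversing the $2$-cells. A higher cell is regarded as a $1$-cell of an iterated hom-category.
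\end{Def}

After modifying $\eta$ we may assume that $f\varepsilon\circ\eta f=\id_f$. Then $\varepsilon g\circ g\eta$ is idempotent up to homotopy, and any splitting of it is a left adjoint of $f$. This is an observation of Par\'e \cite[\S IV.1, Exercise 4]{maclane}.

\begin{thm}\label{thm:dichotomy}
Let $\cB$ be an exponential ideal with $[1]\notin\cB$. Then every cell of positive dimension in every $C\in\cB$ has left and right adjoints up to retracts.
\end{thm}
\begin{proof}
As $\cB$ is closed under hom-categories, it suffices to treat $1$-cells. Let $[1]\to I$ be the reflection of $[1]$ into $\cB$. Suppose that $I$ has no arrow $1\to0$. Sending an object $z$ to $1$ exactly when there is an arrow $1\to z$ then defines a retraction $I\to[1]$. This is impossible, because $\cB$ is closed under retracts. So we may choose an arrow $\bar g:1\to0$ in $I$.

Let $A=[[1],C]$, and let $\delta:C\to A$ be the functor of identity arrows. The restriction $[I,C]\to A$ is an equivalence, because $\Map(Y,[I,C])=\Map(I,[Y,C]')$ and $[Y,C]'\in\cB$. Restriction along $\bar g$ therefore gives a functor $\gamma:A\to A$. It exchanges the source and target functors $A\to C$, and $\gamma\delta\simeq\delta$.

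A morphism $f\to f'$ of $A$ consists of components $u$ on sources and $v$ on targets, and a $2$-cell between $f'u$ and $vf$. Say that this cell has the direction $f'u\Rightarrow vf$. Given $f:x\to y$, put $g=\gamma(f):y\to x$. The morphism $\delta(f):\delta x\to\delta y$ factors through commutative squares
\[
\delta x\xrightarrow{\ (\id,f)\ }f\xrightarrow{\ (f,\id)\ }\delta y .
\]
Apply $\gamma$. The first square becomes a morphism $\delta x\to g$ with components $(f,\id)$ and a $2$-cell $\varepsilon:gf\Rightarrow\id_x$. The second becomes a morphism $g\to\delta y$ with components $(\id,f)$ and a $2$-cell $\eta:\id_y\Rightarrow fg$. Their composite has $2$-cell $f\varepsilon\circ\eta f$. This composite is equivalent to $\gamma\delta(f)\simeq\delta(f)$, so its $2$-cell is invertible.

The squares of $[[1],C]'$ have the opposite direction. The same argument, with the two internal homs exchanged, gives the adjoint on the other side.
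\end{proof}

\subsection{Ideals closed under colimits}

\begin{lem}\label{lem:cone}
Let $\cB\subseteq\Cat_\omega$ be closed under limits and colimits, with $[1]\in\cB$. If $C\in\cB$, then $\Sigma\Hom_C(x,y)\in\cB$ for all objects $x,y$.
\end{lem}
\begin{proof}
The pushouts $P^+=(C\times[1])\cup_{C\times\{1\}}[0]$ and $P^-=(C\times[1])\cup_{C\times\{0\}}[0]$ lie in $\cB$ and map to $[1]$. Taking the fiber over $0$ preserves colimits, since it has a right adjoint which adjoins a terminal object. The same holds dually for the fiber over $1$. So the fibers of $P^+$ are $C$ and $[0]$.

The map $\max:[1]\times[1]\to[1]$ induces a natural transformation from $\id_{P^+}$ to the constant functor at the cone point $\infty$, whose component at $\infty$ is the identity. By naturality, the identity functor of $\Hom(z,\infty)$ is constant for each $z$. Hence $\Hom(z,\infty)$ is contractible. The dual statements hold for $P^-$.

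Thus both fibers of $P=P^+\times_{[1]}P^-$ are $C$, and all hom-categories from the first fiber to the second are contractible. The map $C\times[1]\to P$ is an equivalence on fibers. Its pullback along the section $[1]\to P$ determined by $(x,y)$ is $\Sigma\Hom_C(x,y)$.
\end{proof}

\begin{lem}\label{lem:descend}
Let $\cB$ be an exponential ideal closed under colimits, with $[1]\in\cB$. Then $\cB^\flat=\{H\mid\Sigma H\in\cB\}$ is an exponential ideal closed under colimits. An object lies in $\cB$ if and only if its hom-categories lie in $\cB^\flat$.
\end{lem}
\begin{proof}
The functor $\Sigma$ preserves limits as a functor to objects over $[1]$, and colimits as a functor to objects under $\partial[1]$. So $\cB^\flat$ is closed under limits and colimits, and is therefore a localization \cite{rs}. By Lemma~\ref{lem:cone}, it consists exactly of the hom-categories of objects of $\cB$. By \eqref{eq:homlax}, it is closed under $[X,-]'$. The same applies to the ideal $\cB^{\co}$, and $(\cB^{\co})^\flat=(\cB^\flat)^{\op}$. So $\cB^\flat$ is also closed under $[X,-]$.

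Categories enriched in $\cB^\flat$ are generated under colimits by $[0]$ and the $\Sigma H$ with $H\in\cB^\flat$, and their inclusion into $\Cat_\omega$ preserves colimits \cite{ghaug}. So they all lie in $\cB$.
\end{proof}

\begin{thm}\label{thm:classify}
Parts (2) and (3) of Theorem A hold.
\end{thm}
\begin{proof}
Put $\cB_0=\cB$, and put $\cB_{j+1}=\cB_j^\flat$ as long as $[1]\in\cB_j$. If this process never stops, then $\cB$ contains every globe, so $\cB=\Cat_\omega$. Otherwise it stops with $[1]\notin\cB_m$. By Lemma~\ref{lem:descend}, $\cB$ consists of the objects whose $m$-fold hom-categories lie in $\cB_m$. Since $\cB_m$ contains all spaces, $\Cat_m\subseteq\cB$. Theorem~\ref{thm:dichotomy}, applied to $\cB_m$, gives the adjoints. The integer $m$ is unique, because the top cell of a globe has no adjoint up to retract.

If all $(k+1)$-cells are invertible, then a $k$-cell with an adjoint up to retract is invertible. So if $\cB\subseteq\Cat_n$, descending induction on $k$ gives $\cB=\Cat_m$. Conversely, each $\Cat_m$ is closed under colimits and is an exponential ideal \cite[\S4.2]{campion}.
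\end{proof}

\section{Higher categories as algebras in spans}\label{sec:spans}

In this section we construct the action of the groups $\Aut(E_p)$.

\subsection{A multisimplicial model}

\begin{Def}
The \emph{boundary} of $\Delta^p$ is the full subcategory of multi-indices $\bk=(k_1,\dots,k_p)$ with some $k_i=0$. Let $\cX$ be an $\infty$-category with finite limits. We write $\Seg_p(\cX)$ for the $\infty$-category of functors $Y:(\Delta^{\op})^p\to\cX$ which are Segal in each variable and constant on the boundary. We write $Y_\partial$ for the constant value, and $Y_\one$ for the value at $\one=(1,\dots,1)$. The $i$th \emph{axis} of a multisimplicial object is its restriction to the multi-indices with $k_j=1$ for all $j\ne i$.
\end{Def}

A map in $\Seg_p(\cX)$ is an equivalence as soon as it is one on $Y_\partial$ and on $Y_\one$. There are $|\bk|=k_1\cdots k_p$ inert maps $\one\to\bk$. A map $M\to Y$ of multisimplicial objects is \emph{relatively Segal} if
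\[
M_\bk\simeq Y_\bk\times_{Y_\one^{|\bk|}}M_\one^{|\bk|}\qquad\text{for all }\bk .
\]
When $Y\in\Seg_p(\cX)$, this holds if and only if $M\in\Seg_p(\cX)$ and $M_\partial\to Y_\partial$ is an equivalence.

Recall that $\Cat_D$ is the localization of $\Cat_\omega$ at the maps $\globe_k\to\globe_{k-1}$ for $k\notin D$. For nonempty $D$, we fix the notation
\[
p=\min D,\qquad D'=\{n-p\mid n\in D,\ n>p\},\qquad \cC=\Cat_D,\qquad \cV=\Cat_{D'} .
\]

\begin{lem}\label{lem:model}
The $\infty$-category $\cC$ is equivalent to the full subcategory of those $Y\in\Seg_p(\cV)$ such that $Y_\partial$ is a space and the last axis of $\iota_0Y$ is a complete Segal space.
\end{lem}
\begin{proof}
We iterate the description of $\Cat_\omega$ by complete Segal objects in itself \cite{goodwillie,bsp}. This identifies $\Cat_\omega$ with the functors $Y:(\Delta^{\op})^p\to\Cat_\omega$ which are Segal in each variable and satisfy two conditions for each $i$. The object $Y_{k_1,\dots,k_{i-1},0,\bullet,\dots,\bullet}$ is constant at a space, and $\iota_0Y_{1,\dots,1,\bullet,0,\dots,0}$, with $\bullet$ in place $i$, is complete.

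The cells of dimensions $1,\dots,p-1$ are invertible if and only if $Y$ is constant on the boundary. In that case completeness for $i<p$ is automatic. The $(p+j)$-cells are the $j$-cells of $Y_\one$, so the remaining conditions say that $Y_\one\in\cV$.
\end{proof}

We write $U:\cC\to\cV$ for the functor $Y\mapsto Y_\one$. Note that $Y_\partial$ is the core of $Y$.

\subsection{The nerve of an algebra in spans}

The $\infty$-category $\Span(\cX)$ is symmetric monoidal under the product of $\cX$. A simplicial map $M\to Y$ is \emph{CULF} if $M_k\simeq Y_k\times_{Y_1}M_1$ for all $k\geq0$, where the maps to degree $1$ are given by the long edge. Every Segal object is $2$-Segal.

\begin{thm}[{\cite{stern}, \cite[Theorem 1.1]{goedicke}}]\label{thm:sg}
The $\infty$-category $\Alg_{E_1}(\Span\cX)$ is equivalent to the following subcategory of $\Span\Fun(\Delta^{\op},\cX)$. The objects are the $2$-Segal objects, and the morphisms are the spans with CULF left leg and relatively Segal right leg. The algebra corresponding to $Y$ has underlying object $Y_1$ and $k$-ary operation $Y_1^k\leftarrow Y_k\to Y_1$.
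\end{thm}

The comparison is given by restriction along functors of indexing categories which do not involve $\cX$. It is thus natural for functors preserving finite limits. It is then also symmetric monoidal. Indeed, the $\infty$-category of $\infty$-categories with finite limits is semiadditive, and this induces the monoidal structures on both sides.

By Dunn additivity \cite[Theorem 5.1.2.2]{ha}, we obtain inductively a natural symmetric monoidal monomorphism
\[
N_p:\Alg_{E_p}(\Span\cX)\simeq\Alg_{E_1}\big(\Alg_{E_{p-1}}(\Span\cX)\big)\to\Alg_{E_1}(\Span\cY)\to\Span\Fun((\Delta^{\op})^p,\cX),
\]
where $\cY=\Fun((\Delta^{\op})^{p-1},\cX)$. We call it the \emph{nerve}. The $i$th axis of a nerve is the nerve of the restriction along the $i$th coordinate inclusion $E_1\to E_p$.

\begin{prop}\label{prop:nerve}
The nerve identifies the space of $E_p$-algebras in $\Span\cX$ all of whose axes are Segal with $\Seg_p(\cX)^\simeq$.
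\end{prop}
\begin{proof}
Call a span in $\Seg_p(\cX)$ \emph{good} if its left leg is a cartesian natural transformation and its right leg is an equivalence on the boundary. We prove three statements by induction on $p$.
\begin{enumerate}
\item[(a)] Every object of $\Seg_p(\cX)$ is a nerve, and every good span is the nerve of a morphism.
\item[(b)] The right leg of the nerve of any morphism is relatively Segal.
\item[(c)] A nerve whose axes are Segal lies in $\Seg_p(\cX)$.
\end{enumerate}
The case $p=1$ is Theorem~\ref{thm:sg}. For $p>1$, write $Y^{(k)}=Y_{\bullet,\dots,\bullet,k}\in\cY$.

(a) If $Y\in\Seg_p(\cX)$, then $Y^{(\bullet)}$ is a Segal object of $\cY$, and hence an algebra in $\Span\cY$. Its operations $(Y^{(1)})^k\leftarrow Y^{(k)}\to Y^{(1)}$ are good, because the left leg is a base change of the map of constant objects $(Y^{(0)})^{k+1}\to(Y^{(0)})^{2k}$. By induction, this algebra lies in the image of $N_{p-1}$. A good span, viewed as a span of simplicial objects of $\cY$, has CULF left leg and relatively Segal right leg. It is thus a morphism of algebras. Its underlying span is good, and so lies in the image of $N_{p-1}$.

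(b) Let $M\to Y$ be the right leg. By Theorem~\ref{thm:sg}, $M^{(k)}\to Y^{(k)}$ is a base change of the $k$th power of $M^{(1)}\to Y^{(1)}$. The latter map is relatively Segal by induction. Now paste pullback squares.

(c) By induction, $Y^{(1)}\in\Seg_{p-1}(\cX)$. The long edge map $Y^{(k)}\to Y^{(1)}$ is the right leg of the nerve of a morphism. By (b), $Y^{(k)}\in\Seg_{p-1}(\cX)$, and this map is an equivalence on the boundary. Hence $k\mapsto Y^{(k)}_\partial$ is constant. The left leg $Y^{(0)}\to\ast$ of the unit is CULF along the first axis. So $Y^{(0)}_\partial\to Y^{(0)}_\one$ is an equivalence, and $Y^{(0)}$ is constant. Thus $Y$ is constant on the boundary. Finally, the Segal maps in the last variable are maps in $\Seg_{p-1}(\cX)$. They are equivalences on the boundary, and they are equivalences at $\one$ by hypothesis.
\end{proof}

For $Y\in\Seg_p(\cX)$ and $\sigma\in E_p(k)$, we write $Y_\one^k\leftarrow Y_\sigma\to Y_\one$ for the corresponding span. Up to a permutation of its inputs, $\sigma$ is homotopic to the $k$-ary operation of any chosen axis.

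Let $K_\bk$ be the join of the finite sets $\{0,\dots,k_1\},\dots,\{0,\dots,k_p\}$. The join preserves weakly contractible colimits in each variable, and a join with a point is contractible. So $K\in\Seg_p(\Spc^{\op})$. We have $K_\partial=\ast$ and $K_\one=S$, where from now on
\[
S=S^{p-1}.
\]
An operation $\sigma\in E_p(k)$ gives a cospan $\coprod_kS\to K_\sigma\leftarrow S$. We speak of the $k$ \emph{inner} spheres and the \emph{outer} sphere. By inspecting one axis, we see that $K_\sigma$ is a wedge of $k$ spheres. The inner classes form a basis of $\tilde H_{p-1}(K_\sigma)$, and their sum is the outer class.

Suppose that $\cX$ is an $\infty$-category of presheaves. Then $X\mapsto X^K$ is right adjoint to the functor $\Seg_p(\cX)\to\cX$, $Y\mapsto Y_\partial$. Indeed, $K$ is the colimit of the functors $\bk\mapsto\prod_{i\in T}\Hom([0],[k_i])$ over nonempty $T\subseteq\{1,\dots,p\}$. The colimit of $Y$ weighted by any one of these is $Y_\partial$, and the indexing poset is contractible. Writing $X=Y_\partial$, the unit $Y\to X^K$ is relatively Segal. Therefore
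\begin{equation}\label{eq:Ysigma}
Y_\sigma\simeq Y_\one^k\times_{(X^S)^k}X^{K_\sigma}.
\end{equation}

\subsection{The action}

\begin{prop}\label{prop:invariance}
Let $\varphi:E_p\to E_q$ be a map of $\infty$-operads. Assume that $q\ge3$ or that $\varphi$ is an equivalence. Then restriction along $\varphi$ carries $\Seg_q(\cX)^\simeq$ into $\Seg_p(\cX)^\simeq$. It preserves the map $Y_\partial\to Y_\one$ up to equivalence. For $\cX=\Spc$, it preserves completeness of the last axis.
\end{prop}
\begin{proof}
Let $j:E_1\to E_q$ be the composite of a coordinate inclusion with $\varphi$. By Proposition~\ref{prop:nerve}, we must show that $j^*Y$ is Segal. Using the Yoneda embedding, we may assume that $\cX$ is an $\infty$-category of presheaves. The map $Y\to X^K$ is an algebra in $\Span(\Ar\cX)$, and by \eqref{eq:Ysigma} its operations have cartesian left legs. So $j^*Y\to j^*(X^K)=X^{j^*K}$ is relatively Segal. It thus suffices to show that $j^*K$ is a Segal object of $\Spc^{\op}$.

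Its $k$th Segal map is a map from a wedge of $k$ copies of $S^{q-1}$ to some $K_\sigma$, and it restricts to the inner spheres. It is therefore a homology isomorphism. If $q\ge3$, both spaces are simply connected. If $q=1$, both are finite sets. In either case the map is an equivalence.

If $q=2$, we use Horel's theorem \cite{horel} that $O(2)\to\Aut(E_2)$ is an equivalence. It shows that $\varphi$ is homotopic to the identity or to the reflection of a coordinate. Then $j$ is a coordinate inclusion precomposed with an automorphism of $E_1$, and the case $q=1$ applies.

The map $Y_\partial\to Y_\one$ is the nullary operation, so it is preserved. A Segal space $T$ is complete if and only if $T_0\to T_1$ is a monomorphism whose image contains every invertible arrow. An arrow is invertible if and only if it occurs as the first input of a point of $T_2$ with output in the image of $T_0$, and also as the second input of such a point. These conditions depend only on the nullary and binary spans, and are symmetric in the two inputs.
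\end{proof}

So $\Aut(E_p)$ acts on $\Seg_p(\cX)^\simeq$, naturally in $\cX$. We have $\Map(\cA,\Seg_p(\cX))=\Seg_p(\Fun(\cA,\cX))^\simeq$, naturally in the $\infty$-category $\cA$. By the Yoneda lemma, $\Aut(E_p)$ acts on the $\infty$-category $\Seg_p(\cX)$ over $\cX$, again naturally in $\cX$.

Every automorphism of $\cV$ preserves the spaces, which are the colimits of the terminal object, and so commutes with $\iota_0$. Let $\Aut(U)$ denote the automorphism group of the arrow $U:\cC\to\cV$. By Lemma~\ref{lem:model} and Proposition~\ref{prop:invariance}, we obtain a homomorphism
\begin{equation}\label{eq:alpha}
\alpha:\Aut(E_p)\times\Aut(\cV)\to\Aut(U).
\end{equation}

\section{Free objects and cells}\label{sec:free}

In this section we compute the free objects of $\cC$ and show that $\Aut(U)\simeq\Aut(\cC)$. We embed $\cV$ in $\cX=\Psh(\Theta)$, so that spaces become constant presheaves. The maps defining this localization have weakly contractible sources and targets. Hence a presheaf over a space lies in $\cV$ if and only if its fibers do. In particular, $\cV\subseteq\cX$ is closed under colimits indexed by spaces.

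\subsection{Free objects}

\begin{prop}\label{prop:conv}
Let $X$ be a space. The slice $\cX_{/X^S}$ has an $E_p$-monoidal structure given by
\[
\otimes_\sigma(M_1,\dots,M_k)=(M_1\times\dots\times M_k)\times_{(X^S)^k}X^{K_\sigma}.
\]
Its $\infty$-category of $E_p$-algebras is the fiber of $(-)_\partial:\Seg_p(\cX)\to\cX$ over $X$.
\end{prop}
\begin{proof}
Let $\Span^c(\Ar\cX)\subseteq\Span(\Ar\cX)$ consist of the spans whose left leg is a cartesian square. The target functor $\Span^c(\Ar\cX)\to\Span\cX$ is a cocartesian fibration; this is Barwick's unfurling \cite{barwick,hhln}. Its fiber over $B$ is $\cX_{/B}$. Transport along a span is pullback along the left leg followed by composition with the right leg. Products of cocartesian edges are cocartesian, so it is a cocartesian fibration of $\infty$-operads. Pulling it back along the algebra $X^K$ gives the stated structure.

The space of algebras for this structure is the space of lifts of $X^K$ to $\Span^c(\Ar\cX)$. The axes of a lift are relatively Segal over those of $X^K$, so they are Segal. By Proposition~\ref{prop:nerve} for $\Ar\cX$, the lifts are exactly the maps $Y\to X^K$ in $\Seg_p(\cX)$ which are equivalences on the boundary. By adjunction, these are the objects $Y$ equipped with an equivalence $Y_\partial\simeq X$.

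This identifies the spaces of objects. Now repeat the argument for $\Fun([n],\cX)$ and the constant diagram at $X$. Evaluation commutes with products, pullback and postcomposition. It thus identifies the resulting $E_p$-monoidal $\infty$-category with $\Fun([n],\cX_{/X^S})$, naturally in $[n]$. So the two $\infty$-categories have the same complete Segal space.
\end{proof}

Let $M\in\cV$ be equipped with a map to $X^S$, and let $F_X(M)$ be the free algebra on $M$. The functors $\otimes_\sigma$ preserve colimits in each variable. So by \cite[Proposition 3.1.3.13]{ha}, its object of cells is
\begin{equation}\label{eq:free}
A=\coprod_{m\ge0}A_m,\qquad A_m=\Big(\colim_{\sigma\in E_p(m)}M^m\times_{(X^S)^m}X^{K_\sigma}\Big)_{h\mathfrak S_m}.
\end{equation}
We call $m$ the \emph{weight}. Weights add under composition. The summand $A_0=X$ consists of the identity cells, and $A_1=M$. In particular, $A\in\cV$ and every invertible $p$-cell is an identity. Hence $F_X(M)\in\cC$.

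A map $F_X(M)\to Y$ consists of a map $X\to Y_\partial$ together with a map $M\to Y_\one$ over $X^S\to Y_\partial^S$. To see this, apply the universal property of the free algebra to $Y\times_{Y_\partial^K}X^K$.

If $M=M_1\amalg\dots\amalg M_k$, the weight refines to a vector in $\mathbb N^k$, and $A_{e_i}=M_i$ for the $i$th basis vector $e_i$. For $Y=F_X(M)$, formula \eqref{eq:free} shows that composition induces an equivalence
\begin{equation}\label{eq:multilinear}
\colim_{\sigma\in E_p(k)}(A_{e_1}\times\dots\times A_{e_k})\times_{A^k}Y_\sigma\xrightarrow{\ \sim\ }A_{(1,\dots,1)}.
\end{equation}
Suppose that each $M_i$ lies over a single point $\iota_i$ of $X^S$. Each cell has a \emph{boundary} in $X^S$. Since the outer class of $K_\sigma$ is the sum of the inner classes,
\begin{equation}\label{eq:degree}
\text{the boundary of a cell of weight }(m_1,\dots,m_k)\text{ has class }\textstyle\sum_im_i[\iota_i]\in\tilde H_{p-1}(X).
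\end{equation}

\subsection{The cells}

Let $\cV_0\subseteq\cV$ consist of the objects $v$ such that $B\to\Map(v,B)$ is an equivalence for every space $B$. It contains the terminal object, is closed under retracts, and is preserved by automorphisms. It is dense, since it contains the reflections of the objects of $\Theta$. Define $\cC_0\subseteq\cC$ in the same way.

For $v\in\cV$, let $\Sigma_pv=F_S(v)$, where $v$ lies over $\id\in S^S$. Define the \emph{cells} of $\cC$ recursively by
\[
c_0=[0],\qquad c_i=\Sigma_pc'_{i-1},
\]
where the $c'_j$ are the cells of $\cV$.

\begin{lem}\label{lem:susp}
\begin{enumerate}
\item For $v\in\cV_0$, we have $\Map(\Sigma_pv,Y)\simeq\Map(v,UY)$ and $\Sigma_pv\in\cC_0$.
\item For $v,v'\in\cV_0$, each map $\Sigma_pv\to\Sigma_pv'$ has a weight $m\ge0$, equal to its degree on the core $S$. The maps of weight one form the space $\Map(v,v')$. In particular, $\Sigma_p:\cV_0\to\cC$ is a monomorphism.
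\item The functor $\Sigma_p:\cV\to\cC_{/c_1}$ is fully faithful and preserves pushouts and filtered colimits.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This follows from the universal property, because $\Map(v,Y_\partial^S)=Y_\partial^S$.

(2) A map $v\to U\Sigma_pv'$ lands in one summand of \eqref{eq:free}, and the summand of weight one is $v'$. The degree is given by \eqref{eq:degree}. An equivalence has degree $\pm1$, and hence weight one.

(3) A map $\Sigma_pv\to\Sigma_pv'$ over $c_1$ is the identity on cores. It amounts to a map from $v$ to the preimage of the weight one summand of $Uc_1$, and this preimage is $v'$. The statement about colimits holds because $\Sigma_p:\cV\to\cC_{S/}$ is a left adjoint.
\end{proof}

By (1) and induction, $c_i$ corepresents the space of $n_i$-cells. So the cells are the reflections of the globes. They generate $\cC$ under colimits and jointly detect equivalences.

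\begin{lem}\label{lem:cells}
\begin{enumerate}
\item The objects $c_0,\dots,c_i$ are pairwise inequivalent, and up to equivalence they are exactly the retracts of $c_i$.
\item There is a proper subobject $c_i^-\subset c_i$ in $\cC$ such that every map $P\to c_i$ which does not factor through $c_i^-$ has a section.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $i$, for all $D$ at once. For $i=0$, take $c_0^-=\emptyset$. Now let $c_i=\Sigma_pv$, with $v=c'_{i-1}$.

(1) That $c_0,\dots,c_i$ are pairwise inequivalent retracts of $c_i$ follows from Lemma~\ref{lem:susp}(2) and induction. Let $P$ be any retract of $c_i$. The associated idempotent has weight $m$ with $m^2=m$. If $m=0$, the idempotent factors through the core. Then $P$ is a space lying in $\cC_0$, so $P=c_0$. If $m=1$, the coherent idempotent lifts along the monomorphism $\Sigma_p$ to $\cV_0$, where it splits. Then $P$ is $\Sigma_p$ of a retract of $v$.

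(2) Let $A^-\subset A=Uc_i$ be obtained by replacing the summand $A_1=v$ with $v^-$. Let $(c_i^-)_\bk\subseteq(c_i)_\bk$ be the preimage of $(A^-)^{|\bk|}$. In a composite of weight one, one factor has weight one and the others are identities, so the composite is equivalent to that factor. Hence $c_i^-$ is stable under the simplicial operators. It is relatively Segal over $c_i$ and contains the identities, so it lies in $\cC$.

Suppose that $P\to c_i$ does not factor through $c_i^-$, and let $P'\subseteq UP$ be the preimage of $A_1$. Then $P'\to v$ does not factor through $v^-$, so it has a section by induction. By Lemma~\ref{lem:susp}(1), the map $v\to P'\to UP$ corresponds to a section of $P\to c_i$.
\end{proof}

\begin{prop}\label{prop:cellsfixed}
Every automorphism $\Phi$ of $\cC$ satisfies $\Phi c_i\simeq c_i$ for all $i$.
\end{prop}
\begin{proof}
The objects $\Phi c_j$ jointly detect equivalences. So some map $\Phi c_j\to c_i$ does not factor through $c_i^-$. By Lemma~\ref{lem:cells}, $c_i$ is a retract of $\Phi c_j$, and hence is equivalent to some $\Phi c_l$. Counting retracts gives $l=i$.
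\end{proof}

\begin{prop}\label{prop:arrow}
The forgetful map $\Aut(U)\to\Aut(\cC)$ is an equivalence.
\end{prop}
\begin{proof}
The left adjoint $F$ of $U$ restricts to $\Sigma_p$ on $\cV_0$. The fiber over $\Phi$ is the space of pairs consisting of $\Psi\in\Aut(\cV)$ and an equivalence $F\Psi\simeq\Phi F$. Since $\cV_0$ is dense, restriction to $\cV_0$ is fully faithful on colimit-preserving functors. So the fiber embeds in the space of factorizations of $\Phi\Sigma_p:\cV_0\to\cC$ through the monomorphism $\Sigma_p$. It is therefore empty or contractible.

Choose an equivalence $\Phi c_1\simeq c_1$, so that $\Phi$ acts on $\cC_{/c_1}$. It preserves the object $\Sigma_p\emptyset=\iota_0c_1$. It also preserves each $c_i\to c_1$ with $i\ge1$, because by Lemma~\ref{lem:susp}(2) this is the only map $c_i\to c_1$ which is an equivalence on cores. By Lemma~\ref{lem:susp}(3), the closure of these objects under pushouts and filtered colimits is a copy of $\cV$. So $\Phi$ restricts to an automorphism $\Psi$ of $\cV$ with $\Sigma_p\Psi\simeq\Phi\Sigma_p$. Restricting to $\cV_0$ and using density gives $F\Psi\simeq\Phi F$.
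\end{proof}

\section{The automorphism group}\label{sec:aut}

In this section we recover $E_p$ from $U$, and deduce Theorems B and C. Put $G=\Aut(U)$ and $\cF=\Fun(\cC,\cV)$. The group $G$ acts on $\cF$ by conjugation, fixing $U$. From now on $X\in\cF$ denotes the core functor, which $G$ preserves up to equivalence.

The inclusion $\cC\to\Seg_p(\cV)$ is an object of $\Seg_p(\cF)$. By Proposition~\ref{prop:nerve}, it is an $E_p$-algebra $u$ in $\Span\cF$. Its underlying object is $U$, and its operations are spans $U^k\leftarrow U_\sigma\to U$. We write $\eta$ for its unit $\ast\leftarrow X\to U$.

\subsection{Natural operations on cells}

Given a space $L$ and maps $\iota_1,\dots,\iota_k:S\to L$, put
\[
W_L=U^k\times_{(X^S)^k}X^L .
\]
By \eqref{eq:Ysigma}, $U_\sigma=W_{K_\sigma}$. For $v\in\cV_0$, the functor $\Map(v,W_L(-))$ is corepresented by the free object $Q_L(v)=F_L(\coprod_kv)$, in which the $i$th copy of $v$ lies over $\iota_i$. By density and the Yoneda lemma, we have for all $W'\in\cF$
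\begin{equation}\label{eq:nat}
\Nat(W_L,W')\simeq\Nat_{v\in\cV_0}\big(v,W'Q_L(v)\big).
\end{equation}
The functor $\Nat_v(v,-)$ preserves limits. It carries the constant functor at a space $B$ to $B$, because $\cV_0$ has a terminal object. Hence it also preserves colimits indexed by spaces.

It follows that $\Nat(W_L,X)=L$, that $\Nat(U,X)=S$, and that $\Nat(X,U)$ is contractible. It also follows that each map $W_L\to U$ has a weight in $\mathbb N^k$.

Let $Z\subseteq\Nat(U,U)$ be the space of maps of weight one. By \eqref{eq:nat}, it is $\Nat_v(v,v)$, and its points are maps over $X^S$. Composition with the $i$th projection identifies $Z$ with the space of maps $W_L\to U$ of weight $e_i$. We regard the points of $Z$ as spans with invertible left leg. For $\sigma\in E_p(k)$ and $b\in Z^k$, define the span
\[
U_{\sigma,b}=u(\sigma)\circ(b_1\times\dots\times b_k).
\]

\begin{Def}
Let $U^k\leftarrow W\to U$ be a span in $\cF$, and put $L=\Nat(W,X)$. The legs induce $k$ inner maps $S\to L$ and one outer map $S\to L$. The span is \emph{admissible} if the following conditions hold.
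\begin{enumerate}
\item The space $L$ is small, and the evaluation map $W\to W_L$ is an equivalence.
\item The inner classes in $\tilde H_{p-1}(L)$ are linearly independent, and their sum is the outer class.
\end{enumerate}
\end{Def}

This definition refers only to $U$ and $X$, so $G$ preserves admissible spans. Each $U_{\sigma,b}$ is admissible, since the $b_i$ are maps over $X^S$. By \eqref{eq:degree}, the right leg of an admissible span has weight $(1,\dots,1)$.

\begin{prop}\label{prop:rigid}
Every admissible span admits a map of spans to some $U_{\sigma,b}$. The map
\[
E_p(k)\times Z^k\to\Map_{\Span\cF}(U^k,U),\qquad(\sigma,b)\mapsto U_{\sigma,b},
\]
is a monomorphism, and its image is $G$-invariant.
\end{prop}
\begin{proof}
Let $U^k\xleftarrow{\lambda}W\xrightarrow{\mu}U$ be admissible. Apply $\Nat_v(v,-)$ to \eqref{eq:multilinear} for $Y=Q_L(v)$. By \eqref{eq:nat}, composition with the right legs of the $U_\sigma$ gives an equivalence
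\[
\colim_{(\sigma,b)\in E_p(k)\times Z^k}\{\text{maps }W\to U_\sigma\text{ over }b\lambda:W\to U^k\}\xrightarrow{\ \sim\ }\Nat(W,U)_{(1,\dots,1)} .
\]
Taking the fiber over $\mu$, we find that
\[
\colim_{(\sigma,b)\in E_p(k)\times Z^k}\Map_{\cF_{/U^k\times U}}(W,U_{\sigma,b})\simeq\ast .
\]
This proves the first statement. Taking $W=U_{\tau,a}$, it shows that the functor $E_p(k)\times Z^k\to\cF_{/U^k\times U}$ is fully faithful. So the map in the statement is a monomorphism, and every map between two spans of the form $U_{\sigma,b}$ is an equivalence.

Now let $g\in G$. The span $gU_{\tau,a}$ is admissible, so there is a map $s:gU_{\tau,a}\to U_{\sigma,b}$. Likewise there is a map $g^{-1}U_{\sigma,b}\to U_{\rho,c}$, which gives a map $r:U_{\sigma,b}\to gU_{\rho,c}$. The composite $rs$ is an equivalence, as we see by applying $g^{-1}$. So $s$ has a retraction $r'$. The endomorphism $sr'$ of $U_{\sigma,b}$ is also an equivalence. Hence $s$ is an equivalence.
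\end{proof}

\subsection{Recovering the operad}

By Proposition~\ref{prop:rigid} with $k=0$, the span $\eta$ lies in a contractible, $G$-invariant component of $\Map_{\Span\cF}(\ast,U)$. So $(U,\eta)$ is a $G$-fixed object of the symmetric monoidal $\infty$-category $\cP=(\Span\cF)_{\ast/}$. This is a unital $\infty$-operad, and algebras in $\Span\cF$ over any unital $\infty$-operad lift uniquely to it \cite[\S2.3.1]{ha}.

Write $\cP(k)$ for the space of $k$-ary operations on $(U,\eta)$. It is a union of components of $\Map_{\Span\cF}(U^k,U)$. Let $R$ be the reduced endomorphism operad of $(U,\eta)$, as in \cite{sy}. This is the fiber over $(U,\eta)$ of the canonical map from $\cP$ to the cocartesian $\infty$-operad on its underlying $\infty$-category \cite[Proposition 2.4.3.9]{ha}. Thus $R(k)$ is the fiber over $(\id,\dots,\id)$ of the map $\cP(k)\to\cP(1)^k$ given by inserting units.

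For any $q$, maps $E_q\to R$ are the same as $E_q$-algebra structures on $U$ with unit $\eta$. In particular, $u$ is a map $E_p\to R$. The group $G$ acts on $R$, compatibly with its action on $\Span\cF$.

\begin{lem}\label{lem:subop}
The map $u:E_p\to R$ is a monomorphism on each space of operations, and its image is $G$-invariant.
\end{lem}
\begin{proof}
Every point of $Z$ preserves $\eta$, because $\Nat(X,U)$ is contractible. So the monomorphism of Proposition~\ref{prop:rigid} lands in $\cP(k)$. Its composite with $\cP(k)\to\cP(1)^k$ is the projection onto the union of components $Z^k\subseteq\cP(1)^k$. Passing to fibers over the identity, we see that $E_p(k)\to R(k)$ is the base change of this monomorphism along the equivariant map $R(k)\to\cP(k)$.
\end{proof}

\begin{thm}\label{thm:aut}
For nonempty $D$, the action \eqref{eq:alpha} induces an equivalence
\[
\Aut(E_p)\times\Aut(\Cat_{D'})\simeq\Aut(\Cat_D).
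\]
Consequently $\Aut(\Cat_D)\simeq\prod_i\Aut(E_{n_i-n_{i-1}})$ for every $D$.
\end{thm}
\begin{proof}
Put $H=\Aut(E_p)\times\Aut(\cV)$. By Lemma~\ref{lem:subop}, the action of $G$ on $R$ restricts to $E_p$. Together with the action of $G$ on $\cV$, this defines a homomorphism $\beta:G\to H$.

Suppose that a group acts on the arrow $U$ and on $E_p$. By the construction of the action on $\Seg_p(\cV)$, making the algebra $u$ equivariant, compatibly with its underlying object $U$, is the same as making the inclusion $\cC\to\Seg_p(\cV)$ equivariant over $\cV$.

By the definition of $\beta$, the algebra $u$ is $G$-equivariant. So the inclusion $\cC\to\Seg_p(\cV)$ is $G$-equivariant over $\cV$, where $G$ acts on the target through $\beta$. This says that $\alpha\beta\simeq\id$.

By the definition of $\alpha$, the same inclusion is $H$-equivariant. So $u:E_p\to R$ is $H$-equivariant, where $H$ acts on $R$ through $\alpha$. As $u$ is a monomorphism, the action of $H$ on $E_p$ restricted from $R$ is the given one. The action on $\cV$ is the given one as well. So $\beta\alpha\simeq\id$. Proposition~\ref{prop:arrow} now gives the first statement.

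For finite $D$, the second statement follows by induction, since $\Cat_\emptyset=\Spc$ has contractible automorphism group. Suppose that $D$ is infinite, and put $D_i=\{n_1,\dots,n_i\}$. The subcategory $\Cat_{D_i}\subseteq\Cat_D$ is coreflective, via the maximal sub-$(\infty,n_i)$-category. It is the closure of $c_0,\dots,c_i$ under colimits, so by Proposition~\ref{prop:cellsfixed} every automorphism preserves it. Since $\Cat_D$ is the limit of the $\Cat_{D_i}$ along the coreflections, $\Aut(\Cat_D)\simeq\lim_i\Aut(\Cat_{D_i})$.

The action \eqref{eq:alpha} is natural for the inclusions $\Cat_{(D_i)'}\subseteq\Cat_{(D_{i+1})'}$, which preserve finite limits. By induction, this tower of groups is therefore the tower of projections between the finite partial products.
\end{proof}

\begin{cor}\label{cor:iff}
The following are equivalent.
\begin{enumerate}
\item The Gray tensor product descends to $\Cat_D$.
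\item The group $\Aut(\Cat_D)$ is discrete.
\item $\Cat_D=\Cat_n$ for some $n\le\omega$.
\end{enumerate}
\end{cor}
\begin{proof}
The implication $(3)\Rightarrow(1)$ is in \cite[\S4.2]{campion}. If (1) holds, then the acyclic maps are stable under suspension. So if $k\notin D$, the map $\globe_{k+1}\to\globe_k$ is acyclic. Since the cells $c_i$ are pairwise inequivalent, this forces $k+1\notin D$. Hence (3) holds.

The group $\Aut(E_1)=\mathbb Z/2$ is discrete. For $p\ge2$, the composite $O(p)\to\Aut(E_p)\to\Aut(E_p(2))\simeq\Aut(S^{p-1})$ is nonzero on $\pi_1$, so $\Aut(E_p)$ is not discrete. Thus $(2)\Leftrightarrow(3)$ by Theorem~\ref{thm:aut}.
\end{proof}

\subsection{Composition laws}

\begin{thm}\label{thm:laws}
For $p\geq1$ and $q\ge3$, restriction along maps of operads identifies $\Map(E_p,E_q)$ with the space of functors $\Cat_{\{q\}}\to\Cat_{\{p\}}$ described in Theorem C.
\end{thm}
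\begin{proof}
We use the notation of this section for $D=\{q\}$. Thus $\cV=\Spc$, $S=S^{q-1}$, the space $Z$ is contractible, and $E_q\subseteq R$. A functor as in Theorem C is a pointwise complete object $Y\in\Seg_p(\cF)$ with $Y_\one\simeq U$ and unit $\eta$. By Proposition~\ref{prop:nerve}, such objects form a union of components of $\Map(E_p,R)$. By Proposition~\ref{prop:invariance}, this union contains $\Map(E_p,E_q)$.

Conversely, take such a $Y$ and one of its $k$-ary operations. By the Segal condition, the left leg is $U\times_X\dots\times_XU\to U^k$. Since $\Nat(U,X)=S$, this is $W_L\to U^k$, where $L$ is a wedge of the $k$ inner spheres. Inserting units in all places but the $i$th gives the identity of $U$. So the $i$th weight of the right leg is one, and by \eqref{eq:degree} the span is admissible.

By Proposition~\ref{prop:rigid}, the span maps to some $U_\sigma$. This map is induced by a map $K_\sigma\to L$ under the inner spheres. The latter is a homology isomorphism of simply connected spaces, and hence an equivalence. So every operation of $Y$ lies in $E_q\subseteq R$.
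\end{proof}

\end{document}
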